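# Exact breaking force of a wire of single metal atoms in the second-moment model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tensile strength of a long monatomic metal chain for the second-moment (Gupta) potential, taking into account every metastable configuration, periodic or not. No choice of electrodes lets a chain of $n$ bonds carry more than a closed-form force $F_\infty$ plus a correction of order $n^{-2}$. Suitable electrodes reach $F_\infty$ at every length. This force lies well below that given by the usual inflection-point rule. Its ratio to the strength of a bulk bond depends on one parameter and lies between 2.35 and 2.78 for the standard potentials of six fcc metals. For gold, parameters fitted only to the bulk give $F_\infty=1.83$ nN, against 3.34 nN from the inflection point and a measured $1.5\pm0.3$ nN. We also obtain explicit bounds at experimental chain lengths.

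---

The load that a single row of atoms can bear shows directly how metallic bonding changes when neighbors are removed. Such rows can be suspended between gold electrodes [1,2]. Rubio-Bollinger *et al.* [3] found that they break at $1.5\pm0.3$ nN whatever their length, about twice the 0.7–0.9 nN estimated for a bulk bond. Their density functional (DFT) calculations for six geometries gave 1.55–1.68 nN. Later work covered other metals [4], force histograms [5], loading rates [6] and extended chains [7].

These studies treat selected structures one at a time. The general rule in use identifies the breaking force with the largest tension of a uniformly stretched chain, reached at the inflection point of its energy [8–10]. Uniform chains are known to have other ways of failing. They dimerize under strain in DFT [9], and Li and Luskin [11] showed that a periodic embedded-atom chain can become linearly unstable before the inflection point. An instability of the uniform state does not fix the strength, however, because the chain might settle into another pattern that carries more load.

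Here we settle this question for the second-moment potential [12–14], a standard model for simulations of gold. The bound over all nonuniform states, the bounds for finite chains and the resulting chain-to-bulk ratio are, to our knowledge, new. They are exact statements about this model at zero temperature. All numerical values are evaluations of the formulas below, and no experiments or simulations were performed.

The energy of an atom is

$$A\sum e^{-p(r/r_0-1)}-\xi\Big[\sum e^{-2q(r/r_0-1)}\Big]^{1/2},$$

where we restrict the sums to nearest neighbors. We write $\kappa=p/q$ and $\epsilon=1/(\kappa-1)$, and assume $\kappa>2$. For gold, $A=0.2061$ eV, $\xi=1.790$ eV, $p=10.229$, $q=4.036$ and $r_0=2.884$ Å [14], so $\kappa=2.5344$.

The chain has atoms $0,\dots,n$, of which the first and last are the apexes of the electrodes. Bond $j$, of length $r_j$, joins atoms $j-1$ and $j$. Define

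$$X=\Big(\frac{\sqrt2\,\xi}{A\kappa^2}\Big)^{\epsilon},\qquad F_0=\frac{\sqrt2\,q\xi X}{r_0},\qquad w_j=\frac{e^{-2q(r_j/r_0-1)}}{X^2}.$$

We measure forces in units of $F_0$ (8.66 nN for gold) and lengths in units of $r_0/2q$, so that $dr_j=-dw_j/w_j$. Up to a constant, the enthalpy under a tension $F$ is

$$H=\sum_{j=1}^n\Big[\frac4{\kappa^2}w_j^{\kappa/2}+F\ln w_j\Big]-\sum_{i=0}^n\sqrt{2\rho_i},\qquad \rho_i=w_i+w_{i+1}. \tag{1}$$

The electrodes enter only through $w_0,w_{n+1}\ge0$, the total densities that they supply to the apex atoms. Tilting a bond raises the enthalpy when $F>0$, so we may take the chain to be straight. We call the supremum of the tensions at which $H$ has a local minimum the *strength* $F^*$.

Our main result is the following. *Let*

$$F_\infty=1-2/\kappa. \tag{2}$$

*There is a constant $C$, depending only on $\kappa$, such that for every $n$ and all electrodes*

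$$F^*\le F_\infty+\frac{C}{(n+1)^2}. \tag{3}$$

*For $w_0=w_{n+1}=1$ one has $F^*\ge F_\infty$ at every $n$. The exponent 2 in Eq. (3) cannot be increased.*

To prove this we need the first and second variations of $H$. Put $m(\rho)=(2\rho)^{-1/2}$, which is positive, decreasing and convex. A bond of density $w$ between neighbors of densities $u$ and $u'$ carries the tension

$$T(w;u,u')=w\,[m(w+u)+m(w+u')]-\frac2\kappa w^{\kappa/2}. \tag{4}$$

Equilibrium means $T(w_j;w_{j-1},w_{j+1})=F$ for all $j$. With $y=\sqrt w$, define

$$f(w)=T(w;w,w)=y-\frac2\kappa y^\kappa,\qquad h(w)=\Big(1-\frac2\kappa\Big)y^\kappa .$$

The second variation is then

$$\delta^2H=\sum_{j=1}^n\frac{h(w_j)-F}{w_j^2}\,\delta w_j^2+\sum_{i=0}^n|m'(\rho_i)|\,(\delta w_i+\delta w_{i+1})^2, \tag{5}$$

with $\delta w_0=\delta w_{n+1}=0$.

Consider first a uniform chain with matching electrodes, $w_0=\dots=w_{n+1}=y^2$, so that $F=f$. The softest mode of Eq. (5) is $\delta w_j=(-1)^j\sin j\theta$, where $\theta=\pi/(n+1)$. Its eigenvalue is $y^{-4}[y^\kappa-y+y(1-\cos\theta)/4]$. The chain is therefore strictly stable when $y^{\kappa-1}>\lambda_n=(3+\cos\theta)/4$, that is, at tensions below

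$$F_n=\lambda_n^{\epsilon}\Big(1-\frac{2\lambda_n}{\kappa}\Big)=F_\infty+\frac{\epsilon\theta^2}{8}+O(\theta^4). \tag{6}$$

Since $\lambda_n<1$, the state $y=1$ is stable at every $n$, and it carries exactly $F_\infty$. Equation (6) also shows that the exponent in Eq. (3) is optimal. The inflection point lies at $y^{\kappa-1}=1/2$, beyond this instability, and gives the larger force $2^{-\epsilon}(1-1/\kappa)$.

We now show that no rearrangement can do better than Eq. (3). Take any local minimum with $F>F_\infty$. By Eq. (4), equilibrium reads

$$\frac{F-f(w_j)}{w_j}=m(\rho_{j-1})+m(\rho_j)-2m_j,\qquad m_j=m(2w_j).$$

Stability against $\delta w_j=(-1)^ja_j$, for any real $a_j$ with $a_0=a_{n+1}=0$, requires

$$\sum_j a_j^2\,\frac{F-h(w_j)}{w_j^2}\le\sum_i|m'(\rho_i)|\,(a_{i+1}-a_i)^2 .$$

Sum the first relation with weights $a_j^2$ and add $\mu>0$ times the second. This gives

$$\sum_j a_j^2D(w_j)\le\sum_j a_j^2\,[m(\rho_{j-1})+m(\rho_j)-2m_j]+\mu\sum_i|m'(\rho_i)|\,(a_{i+1}-a_i)^2, \tag{7}$$

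where

$$w^2D(w)=w\,[F-f(w)]+\mu\,[F-h(w)].$$

The point of this combination is that, for $\mu=1/(\kappa-2)$, $D$ is positive at every bond length. To see this, let $Q=(y^\kappa-1)/\kappa-(y-1)$, which is nonnegative by convexity. Then

$$F_\infty-f=(y-1)+2Q,\qquad F_\infty-h=-(\kappa-2)\,[(y-1)+Q],$$

and hence

$$w^2D=(F-F_\infty)(w+\mu)+(y-1)^2(y+1)+(2y^2-1)\,Q. \tag{8}$$

If $2y^2\ge1$, the last two terms are both nonnegative. If $2y^2<1$, then $Q\le1-y$, so

$$(1-2y^2)\,Q\le(1-y^2)(1-y)=(y-1)^2(y+1).$$

In both cases

$$D(w)\ge(F-F_\infty)\,\frac{w+\mu}{w^2}. \tag{9}$$

The right side of Eq. (7), in contrast, is small for a slowly varying envelope. Since $T$ decreases with $u$ and $u'$, every bond satisfies

$$F_\infty<T(w_j;0,0)=\sqrt2\,y_j-\frac2\kappa y_j^\kappa .$$

This confines all the $w_j$ to an interval $[w_{\min},w_{\max}]$, with $w_{\min}>0$, that depends only on $\kappa$. Write $\hat m=m(w_{\min})$. Convexity gives $m(\rho_i)\le(m_i+m_{i+1})/2$ for $1\le i\le n-1$. The same inequality holds at the apexes, for any electrodes, if we define $m_0=m_{n+1}=2\hat m$.

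Choose $a_j=\sin j\theta$. The second difference of $a_j^2$ is $2\sin^2\theta\cos2j\theta$. Summation by parts bounds the first sum on the right of Eq. (7) by

$$\frac12\sum_ja_j^2\,(m_{j-1}-2m_j+m_{j+1})=\sin^2\theta\,\Big[\sum_jm_j\cos2j\theta+2\hat m\Big]\le(n+2)\,\hat m\,\theta^2 .$$

The second sum is at most $|m'(w_{\min})|\,(n+1)\theta^2/2$. By Eq. (9), the left side is at least $(F-F_\infty)(n+1)/(2w_{\max})$. Using $2(n+2)\le3(n+1)$, we obtain Eq. (3) with

$$C=\pi^2w_{\max}\,\big[\,3m(w_{\min})+\mu\,|m'(w_{\min})|\,\big].$$

This completes the proof.

The upper bound also holds for deformable electrodes, since a stable junction remains stable when its electrodes are frozen.

It extends as well to a stiff apparatus that fixes the total length, as in Ref. [3]. Take two segments of $n'=\lfloor(n-1)/2\rfloor$ bonds, separated by at least one bond, and place a sine envelope on each. Equation (5) does not couple the two displacements. If both had $\delta^2H<0$, so would a combination of them that preserves the length. One segment therefore satisfies Eq. (7), and Eq. (3) holds with $n'$ in place of $n$.

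Real electrodes do not match the chain, so we also need lower bounds that allow for different bases. We use the idea of sub- and supersolutions. *Suppose that $0<w_-<w_+\le\bar w$ and*

$$T(w_+;w_-,w_-)<F<T(w_-;w_+,\bar w). \tag{10}$$

*Then every chain with $n\ge2$, between rigid electrodes with $w_0,w_{n+1}\in[w_-,\bar w]$, has a stable state at tension $F$.*

To prove this, minimize $H$ over the box $w_-\le w_j\le w_+$. We have $\partial H/\partial r_j=T-F$, and each bond has at most one electrode as a neighbor. On the face $w_j=w_-$, Eq. (10) and the monotonicity of $T$ give $T>F$, so shortening the bond lowers $H$. On the face $w_j=w_+$ they give $T<F$, so lengthening it lowers $H$. The minimum is therefore interior, and it is separated from the boundary by a finite barrier.

In gold, each neighbor of the apex at the bulk distance supplies the density $X^{-2}=0.4296$.

- For three neighbors, take $(w_-,w_+,\bar w)=(0.73,1.30,1.30)$. The two sides of Eq. (10) are 0.1900 and 0.1950, so $F^*>1.68$ nN.
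- For four neighbors, take $(0.52,1.55,1.72)$. The two sides are 0.1484 and 0.1567, so $F^*>1.35$ nN.

Both bounds hold at every length $n\ge2$.

The constant $C$ is too large for Eq. (3) to be useful at experimental lengths. There a flat envelope does better. Assume $w_0,w_{n+1}\ge1$, which covers both of these bases, and set $a_1=\dots=a_n=1$. By convexity, the right side of Eq. (7) is at most the sum of two end terms of the form

$$m(\rho_0)-m_1+\mu\,|m'(\rho_0)| .$$

Put $\zeta^2=2/(1+w_1)<2$. Then $m(\rho_0)\le\zeta/2$ and $|m'(\rho_0)|\le\zeta^3/8$, while

$$m_1=\frac{\zeta}{2\sqrt{2-\zeta^2}}\ge\frac{\zeta(1+\zeta^2)}4 .$$

For gold $\mu=1.871<2$, so each end term is at most $\zeta/4<\sqrt2/4$. Thus $\sum_jD(w_j)<1/\sqrt2$.

Now suppose that $n\ge4$ and $F-F_\infty\ge\Delta$, where $\Delta=1/(2\sqrt2\,n)<0.09$. We claim that $D\ge2\Delta$ for every bond. For $y\le1$ this follows from Eq. (9). For $y=1+d$ with $d>0$, we have $d<0.4$, because $T(1.4^2;0,0)<F_\infty$. By Eq. (8) it is enough that

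$$\Delta\,(2y^4-y^2-\mu)\le d^2(2+d).$$

It suffices to check this at $\Delta=0.09$. There the right side exceeds the left by at least

$$(0.078-0.54\,d+1.01\,d^2)+d^3(0.28-0.18\,d),$$

which is positive because the quadratic has no real root. Hence $\sum_jD(w_j)\ge2n\Delta=1/\sqrt2$, a contradiction. For gold at fixed tension we conclude that

$$F^*\le(1.83+3.1/n)\ \text{nN},\qquad n\ge4. \tag{11}$$

To compare with the bulk we follow Ref. [3] and take the largest force per bond under uniform expansion. With twelve neighbors the tension is $y/\sqrt6-(2/\kappa)y^\kappa$. Its maximum is $F_b=6^{-1/2}\,24^{-\epsilon/2}(1-1/\kappa)$, and therefore

$$\frac{F_\infty}{F_b}=\sqrt6\,(1-\epsilon)\,24^{\epsilon/2}. \tag{12}$$

The logarithm of this ratio is concave in $\epsilon$. Its value is 2.449 at $\epsilon=0$ and 2.355 at $\epsilon=2/3$, and its maximum is $24/(e\ln24)=2.778$. So for every $\kappa\ge5/2$,

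$$2.35<F_\infty/F_b<2.78 .$$

The inflection-point rule would give $6^{(1+\epsilon)/2}$ instead. The values for gold are collected below. None of the model entries uses any chain data.

| Case | Force (nN) | Ratio to bulk |
|---|---|---|
| Bulk bond, $F_b$ | 0.76 | 1 |
| Inflection-point rule | 3.34 | 4.39 |
| Long chain, $F_\infty$ | 1.83 | 2.40 |
| Uniform chain, $F_n$, $n=4$ to 8 | 2.08 to 1.91 | 2.7 to 2.5 |
| Apex with three neighbors, $n\ge4$ | between 1.68 and $1.83+3.1/n$ | above 2.2 |
| Apex with four neighbors, $n\ge4$ | between 1.35 and $1.83+3.1/n$ | above 1.7 |
| Experiment [3] | $1.5\pm0.3$ | about 2 |
| DFT [3] | 1.55–1.68 | about 2 |

The inflection-point rule overestimates the strength of a long gold chain in this model by a factor of 1.8. The exact treatment gives a force near the measured one, a ratio near two and a weak dependence on length.

The failure mode also bears on the elastic response. The stiffness per bond of a long uniform chain is $df/dr=y^\kappa-y/2$. It would vanish at the inflection point, but at $F_\infty$ it equals $1/2$. This is a fraction $(2/\kappa)^\epsilon/(\kappa-1)$ of its value at zero tension, or 56% for gold. The chain thus breaks while it is still stiff. This is consistent with the nearly linear final stages seen in Ref. [3], and with the finding there that most of the compliance resides in the electrodes.

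The range $\kappa\ge5/2$ includes the potentials of Ref. [14] for Ni, Cu, Pd, Ag, Pt and Au. The near constancy of Eq. (12) therefore accounts for the general size of the bond strengthening found in DFT [4]. It does not explain why only some of these metals form chains.

The upper bound also carries over to other potentials. In treating the right side of Eq. (7) we used only that $m$ is positive, decreasing and convex, and that the bond lengths are confined to a finite interval. Any nearest-neighbor embedded-atom potential with an exponential density and these properties therefore obeys

$$F^*\le\max_w\frac{wf+\mu h}{w+\mu}+O(n^{-2})$$

for every $\mu>0$ that makes the maximum positive. Here $-m$ is the derivative of the embedding energy, $f$ is the tension of the uniform chain, and $h=\phi'+\phi''$ for the pair potential $\phi(r)$.

Several effects lie outside these results. The model has no Fermi surface, so it omits shell effects and the Peierls singularity. It places the instability of gold at a bond length of 2.58 Å, whereas DFT finds dimerization near 2.9 Å [9], so the agreement in force should not be taken as a precise test. Thermal activation can break a chain below $F^*$, and our lower bounds do not cover yielding of the electrodes, the process by which chains grow. Whether a comparable bound over all configurations holds at the DFT level remains open.

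---

[1] H. Ohnishi, Y. Kondo, and K. Takayanagi, Nature **395**, 780 (1998).

[2] A. I. Yanson *et al.*, Nature **395**, 783 (1998).

[3] G. Rubio-Bollinger, S. R. Bahn, N. Agraït, K. W. Jacobsen, and S. Vieira, Phys. Rev. Lett. **87**, 026101 (2001).

[4] S. R. Bahn and K. W. Jacobsen, Phys. Rev. Lett. **87**, 266101 (2001).

[5] F. Pauly *et al.*, Phys. Rev. B **74**, 235106 (2006).

[6] I. V. Pobelov *et al.*, Nat. Commun. **8**, 15931 (2017).

[7] M. Bagheri, K. R. Abidi, S. S. Sahoo, S. Singh, and P. Koskinen, arXiv:2608.16232.

[8] A. Thiess, Y. Mokrousov, S. Blügel, and S. Heinze, Nano Lett. **8**, 2144 (2008).

[9] S. Di Napoli, A. Thiess, S. Blügel, and Y. Mokrousov, arXiv:1112.1339.

[10] N. Papior, S. Leitherer, and M. Brandbyge, arXiv:2202.02358.

[11] X. H. Li and M. Luskin, "Lattice stability for atomistic chains modeled by local approximations of the embedded atom method," Comput. Mater. Sci. (2015).

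[12] R. P. Gupta, Phys. Rev. B **23**, 6265 (1981).

[13] M. W. Finnis and J. E. Sinclair, Philos. Mag. A **50**, 45 (1984).

[14] F. Cleri and V. Rosato, Phys. Rev. B **48**, 22 (1993).
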